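# Carathéodory coverings of compact Riemann surfaces with prescribed Galois group

Claude

*Autonomous unpublished manuscript*

## Introduction

A complex space $X$ is *Liouville* when the algebra $H^\infty(X)$ of its bounded holomorphic functions reduces to the constants, and *Carathéodory hyperbolic* when this algebra separates points. Lin and Zaidenberg [LiZa] asked which properties of the Galois group force a covering to be Liouville, or keep it from being Carathéodory hyperbolic. We address the existence side of this problem:

*Which groups are Galois groups of Carathéodory hyperbolic coverings over a compact base?*

By [LiZa], a nontrivial finite conjugacy class is an obstruction. We prove that for finitely generated acylindrically hyperbolic groups, in particular for all nonelementary word hyperbolic groups, it is the only one. We also realize every finitely generated discrete Zariski dense subgroup of $PGL_n(\mathbb R)$ or $PGL_n(\mathbb C)$. Thus $SL_3(\mathbb Z)$, whose symmetric space has no complex structure, acts freely, properly and cocompactly on a Carathéodory hyperbolic Riemann surface. In all cases the base can be taken to be a finite covering of any given compact Riemann surface of genus at least two (Theorem 1.4).

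In §1 we recall earlier results, state the new ones, and reduce them to two theorems on subgroups of a Schottky group. The first says that a quotient of a suitable Schottky domain is Carathéodory hyperbolic as soon as its Schreier graph has few cycles. In §2 we use self-avoiding paths to construct a substitute for a Busemann function on such a graph. In §3 this function serves as a weight for the $\bar\partial$-equation, and an extremal problem produces the bounded holomorphic functions. The second theorem, proved in §4, provides graphs with few cycles for the groups in question.

All coverings are connected and unramified.

## §1. Galois groups of Carathéodory coverings: Old and new results

***Obstructions and examples***

**1.1. Notation and definitions.** A *$G$-covering* is a Galois covering $X\to Y$ with group $G$. Its *period subgroup* $G_{\mathcal H}$ is the kernel of the action of $G$ on $H^\infty(X)$.

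A group is *acylindrically hyperbolic* if it has a nonelementary acylindrical action on a Gromov hyperbolic geodesic space [Os]. Such a group has a largest finite normal subgroup $K(G)$ [DGO, Thm. 2.24]. The quotient $G/K(G)$ is again acylindrically hyperbolic [Hu, §5].

**1.2. Theorem** [LiZa, Cor. 2.5 and Thm. 3.1]. *a) For a $G$-covering of a compact complex space, $G_{\mathcal H}$ contains the FC-hypercenter of $G$. In particular [Li], it contains every element with a finite conjugacy class.*

*b) Every compact Riemann surface of genus at least two has a Carathéodory hyperbolic covering with metabelian Galois group.*

**1.3. Remarks.** 1. A nonamenable covering always carries nonconstant bounded *harmonic* functions [LySu]. For harmonic functions of random walks without moment conditions, the FC-hypercenter is the exact obstruction to non-Liouville behavior [FHTV]. These results give no holomorphic functions. For instance, a Schottky domain whose limit set has dimension less than one is Liouville by Painlevé's theorem, although its Galois group is free.

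2\. The standard sources of Carathéodory hyperbolic coverings over a compact base are bounded domains, domains of discontinuity of Kleinian groups, and the abelian extensions of [LySu, LiZa]. In each case the construction dictates the group. Hardy classes on coverings with a word hyperbolic Galois group were studied by Lárusson [La]. We know of no earlier existence theorem for an arbitrary such group, or for $SL_3(\mathbb Z)$.

***The realization theorem***

**1.4. Theorem.** *Let $G$ be a finitely generated group of one of the following two kinds:*

*a) $G$ is acylindrically hyperbolic and $K(G)=1$;*

*b) $G$ is a discrete Zariski dense subgroup of the real algebraic group $PGL_n(\mathbb R)$ or $PGL_n(\mathbb C)$, $n\ge2$.*

*Then every compact Riemann surface of genus at least two has a finite covering $Y$ which admits a Carathéodory hyperbolic $G$-covering $X\to Y$. Moreover, $H^\infty(X)$ provides a local coordinate at every point of $X$.*

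**1.5. Corollary.** *a) A finitely generated group with a quotient as in Theorem 1.4 is the Galois group of a non-Liouville covering of a compact Riemann surface.*

*b) Let $G$ be finitely generated and acylindrically hyperbolic. Then $G_{\mathcal H}=K(G)$ for some $G$-covering of a compact Riemann surface. The group $G$ is the Galois group of a Carathéodory hyperbolic covering of some compact complex space if and only if $K(G)=1$.*

**1.6. Remark.** Theorem 1.4 applies to all lattices in $PGL_n(\mathbb R)$ and $PGL_n(\mathbb C)$, to fundamental groups of closed negatively curved manifolds, and to infinite torsion free hyperbolic groups with property (T). Finite direct products of such groups are Galois groups of Carathéodory hyperbolic coverings of compact curves as well: apply the Lefschetz theorem to a smooth hyperplane section of $Y_1\times Y_2$.

***Schottky coverings***

**1.7. Definition.** Let $S$ be a Schottky group of rank at least three, with domain of discontinuity $\Omega$ and limit set $\Lambda$. Let $T$ be its Cayley tree for a system of Schottky generators; it has degree $d\ge6$. A subgroup $N\subseteq S$ defines a Riemann surface $N\backslash\Omega$ and a graph $N\backslash T$.

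By a *cycle* in a graph we always mean a simple cycle. A graph satisfies condition $(C_\eta)$ if
$$\sum_{\text{cycles }c\,\ni\, x}e^{-\eta|c|}\le\eta\qquad\text{for every vertex }x,$$
where $|c|$ is the length of $c$.

**1.8. Theorem.** *Suppose that $\Lambda$ has Hausdorff dimension greater than one. There is $\eta=\eta(S)>0$ such that, whenever $N\backslash T$ satisfies $(C_\eta)$, the bounded holomorphic functions on $N\backslash\Omega$ separate points and provide local coordinates.*

**1.9. Theorem.** *Let $G$ be as in Theorem 1.4 and let $\eta>0$. There are a subgroup $S'\subseteq S$ of finite index and an epimorphism $\rho\colon S'\to G$ such that $(\operatorname{Ker}\rho)\backslash T$ satisfies $(C_\eta)$. If $G$ is given as a quotient of a finitely generated group $\widetilde G$, then $\rho$ can be chosen to lift to an epimorphism onto $\widetilde G$.*

**1.10. Proposition.** *Every compact Riemann surface $Y_0$ of genus $r\ge2$ has a Schottky uniformization with $\dim\Lambda>1$.*

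*Proof.* This is a standard limiting argument. Write $Y_0=\Gamma\backslash\mathbb D$ and view $Y_0$ as the boundary of the handlebody $\Sigma\times[0,1]$, where $\Sigma$ is a sphere with $r+1$ holes. Precompose $\Gamma\to\pi_1(\Sigma)$ with the $j$-th power of the product of the Dehn twists along $\partial\Sigma$. By Baumslag's lemma on large powers [Ba], each $\gamma\ne1$ lies in only finitely many of the resulting kernels.

By Koebe's retrosection theorem, these kernels define Schottky uniformizations $f_j\colon\mathbb D\to\Omega_j$, with nonfaithful monodromies $\rho_j$. The maps $f_j$ are injective on discs exhausting $\mathbb D$. Normalize them by $f_j(z)=z^{-1}+O(z)$. A subsequence converges to a univalent map $f$, and then $\rho_j$ converges to a representation $\rho$ with $f\gamma=\rho(\gamma)f$.

The group $\rho(\Gamma)$ is Kleinian, and its limit set is the continuum $\partial f(\mathbb D)$. This set is not a circle, since representations close to a cocompact Fuchsian one are faithful [Mar]. We now use two theorems of Bishop and Jones [BiJo]. The limit set of a finitely generated Kleinian group is totally disconnected, or a circle, or of dimension greater than one. This dimension is lower semicontinuous under convergence of generators. Hence the limit set of $\rho_j(\Gamma)$ has dimension greater than one for large $j$. $\square$

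**1.11.** *Proof of Theorem 1.4 and Corollary 1.5.* Take a Schottky group from Proposition 1.10, and let $S$ be a subgroup of index two in it. It has rank at least three and the same limit set. Take $\eta$ from Theorem 1.8 and $\rho$ from Theorem 1.9. Then $(\operatorname{Ker}\rho)\backslash\Omega\to S'\backslash\Omega$ is the required covering.

Lifting $\rho$ to $\widetilde G$ gives a $\widetilde G$-covering whose period subgroup is contained in $\operatorname{Ker}(\widetilde G\to G)$. Together with Theorem 1.2(a), this proves the corollary. $\square$

## §2. Height functions on graphs with few cycles

Fix $0<t\le1/100$, and put $\eta=t/100$ and $n_0=\lfloor1/(10t)\rfloor$. Let $\mathcal G$ be a connected $d$-regular graph satisfying $(C_\eta)$. All its cycles are longer than $100/t$. We use the two-point function of the self-avoiding walk (see [MaSl]),
$$\tau(x,y)=\sum_\gamma e^{-t|\gamma|},$$
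where $\gamma$ runs over the simple paths from $x$ to $y$. In particular, $\tau(x,x)=1$.

**2.1. Lemma.** $\tau(x,y)\le e^{-(t-3\eta)\operatorname{dist}(x,y)}$.

*Proof.* Fix a geodesic $\gamma_0$ from $x$ to $y$, of length $n$. The symmetric difference of the edge sets of $\gamma$ and $\gamma_0$ splits into edge-disjoint cycles of total length at most $2|\gamma|$. These cycles determine $\gamma$, and each of them contains an edge of $\gamma_0$. Hence $\sum_\gamma e^{-2\eta|\gamma|}\le(1+\eta)^n$. Since $|\gamma|\ge n$, the lemma follows. $\square$

**2.2. Definitions.** 1. *The height.* Fix a set $O$ consisting of one or two vertices, and put
$$w(x)=\sum_{o\in O}\tau(x,o),\qquad h=-t^{-1}\log w .$$
Since $w\le2$, the function $h$ is bounded below. By the symmetry of $\tau$, it is constant on $O$.

2\. *Heavy and likely vertices.* For each vertex $x$ choose a spanning tree consisting of geodesics from $x$. When $x$ is fixed, we write $|z|=\operatorname{dist}(x,z)$ and denote by $[x,z]$ the tree path to $z$. Its vertices, including $z$, are the *ancestors* of $z$.

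Let $\pi(z)$ be the proportion of $w(x)$ contributed by the paths which begin with $[x,z]$. The function $\pi$ is nonincreasing along the tree, and $\sum_{|z|=n}\pi(z)\le1$. Call $z$ *heavy* if $\pi(z)>1/4$, and *likely* if $\pi(z)>\frac13e^{-2t|z|}$. At distance $n$ there are at most three heavy vertices and at most $3e^{2tn}$ likely ones. For $n\le n_0$, every likely vertex is heavy.

3\. *Cones.* Let $1\le R<n_0$, and let $E$ be a set of vertices at distance $R$ from $x$ which contains all the heavy ones. The *cone* $U=U(x,R,E)$ consists of the vertices having no ancestor in $E$ and no likely ancestor at distance greater than $R$.

A vertex $z$ with $|z|\le n_0$ lies in $U$ exactly when it has no ancestor in $E$. No vertex $z\in U$ with $|z|\ge R$ is likely.

**2.3. Lemma.** *a) $|h(z)-h(x)|\le2\operatorname{dist}(x,z)$ for all $x,z$.*

*b) $h(z)-h(x)\ge|z|/4-3(R-1)$ for $z\in U(x,R,E)$.*

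*c) Choose a cone $U_x$ with $R=1$ at every vertex $x$. For given $z$ and $n\ge 1$, at most $2e^{tn}$ vertices $x$ at distance $n$ from $z$ satisfy $z\in U_x$.*

*Proof.* Let $[x,z]=(v_0,\dots,v_n)$, $\pi_k=\pi(v_k)$ and $\pi_{n+1}=0$. Let $A_k$ be the total weight of the simple paths from $v_k$ to $O$ which do not meet $[x,z]$ again. Prefixing $[x,v_k]$ to these paths gives
$$A_k\le e^{tk}w(x)(\pi_k-\pi_{k+1}).\tag{1}$$
Split each path from $z$ to $O$ at its last vertex on $[x,z]$. By (1) and Lemma 2.1,
$$\frac{w(z)}{w(x)}\le e^{-(t-3\eta)n}\sum_{k=0}^ne^{2tk}(\pi_k-\pi_{k+1}).$$
The sum is at most $e^{2tn}$. This gives (a), since $x$ and $z$ can be interchanged.

By partial summation, the sum is also at most $1+2t\sum_{k\ge1}e^{2tk}\pi_k$. Therefore
$$h(z)-h(x)\ge0.97\,n-2\sum_{k=1}^ne^{2tk}\pi_k .$$
If $z\in U$, the terms with $k<R$ are at most $e^{0.2}$, and the others are at most $1/3$. This proves (b).

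Now let $z\in U_x$. The paths from $x$ to $O$ which meet $[x,z]$ outside $x$ have total weight at most
$$\sum_{k\ge1}\tau(x,v_k)A_k\le w(x)\sum_{k\ge1}e^{3\eta k}(\pi_k-\pi_{k+1})\le w(x)\Big(\frac14+\frac\eta t\Big).$$
So $A_0\ge w(x)/2$, and $w(x)\ge w(z)$ by (b). Consequently, the paths from $z$ to $O$ which begin with the reverse of $[x,z]$ contribute at least $\frac12e^{-tn}w(z)$ to $w(z)$. For different $x$ at distance $n$ these families of paths are disjoint, which proves (c). $\square$

We say that a set $B$ of vertices *cuts* an edge outside the tree if some element of $B$ is an ancestor of exactly one endpoint of this edge.

**2.4. Lemma.** *The number of edges cut by $B$ which have an endpoint at distance $n$ from $x$ is at most $e^{2\eta n}\,\#\{y\in B:|y|\le n+1\}$.*

*Proof.* Such an edge forms, together with the tree, a cycle of length at most $2n+2$ through some $y\in B$ with $|y|\le n+1$. Different edges give different cycles. By $(C_\eta)$, at most $\eta e^{\eta(2n+2)}\le e^{2\eta n}$ such cycles pass through $y$. $\square$

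## §3. Carathéodory hyperbolic quotients of a Schottky domain

Here we prove Theorem 1.8.

**3.1. Notation.** Let $P$ be a closed fundamental region of $S$ bounded by $d$ disjoint smooth Jordan curves. The surfaces $\Omega$ and $X=N\backslash\Omega$ are tiled by copies $P_z$ of $P$, called *pieces*. They are indexed by the vertices of $T$ and of $\mathcal G=N\backslash T$, respectively, and the edges correspond to their boundary curves.

Functions are assumed continuous, with locally bounded $\bar\partial$-derivative on the surface considered. Forms are measured in a fixed $S$-invariant conformal metric. We write $|\cdot|_z$ for the essential supremum over $P_z$, and $\operatorname{osc}_zv$ for the diameter of $v(P_z)$. The letter $C$ denotes constants depending only on $S$ and these fixed choices.

Fix $0<\nu<\dim\Lambda-1$, and let $\|\cdot\|_\nu$ be the Hölder norm on the sphere, including the sup norm. Let $\mathcal A$ be the algebra of $\nu$-Hölder functions holomorphic in $\Omega$. The diameters of the pieces of $\Omega$ decrease exponentially with the distance $|z|$ from the vertex $1\in T$. So there is $\lambda<1$ with
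$$\operatorname{osc}_z\varphi\le C\|\varphi\|_\nu\,\lambda^{|z|}.$$
Fix $p>1$ so large that $\lambda_1=\lambda d^{1/p}<1$.

***Functions on the Schottky domain***

**3.2. Lemma.** *Let $K$ be a proper compact subset of the sphere. Suppose that its complement has finitely many components and that each of them meets $\Lambda$. Then every function holomorphic near $K$ is a uniform limit on $K$ of functions from $\mathcal A$.*

*Proof.* We may assume that $\infty\notin K\cup\Lambda$. Let $V$ be a complementary component. Finitely many $S$-translates of $V$ cover $\Lambda$, so $\dim(\Lambda\cap V)>1+\nu$. By Frostman's lemma, a compact subset of $\Lambda\cap V$ carries a positive measure $\mu\ne0$ giving mass at most $r^{1+\nu}$ to every disc of radius $r$. The Cauchy transforms of the measures $g\mu$, with $g$ bounded, belong to $\mathcal A$ (Dolzhenko; see [Ga, Ch. III]).

If a measure on $K$ annihilates $\mathcal A$, then by Fubini's theorem its Cauchy transform vanishes on $\operatorname{supp}\mu$, and hence on $V$. Since this holds for every $V$, the measure annihilates all functions holomorphic near $K$. The Hahn–Banach theorem completes the proof. $\square$

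**3.3. Lemma.** *a) For every $\varepsilon>0$ there is $M$ with the following property. Let $\alpha$ be a $(0,1)$-form supported on $P$ with $|\alpha|\le1$, and let $y$ be a neighbor of $1$. Then $\bar\partial\varphi=\alpha$ has a solution in $\Omega$ such that $\|\varphi\|_\nu\le M$ and $|\varphi|_z\le\varepsilon$ for all other neighbors $z$ of $1$.*

*b) For every $0<\delta<1/10$ and $R_0\ge1$ there are $R>R_0$ and $M$ with the following property. For any set $E$ of at most four vertices at distance $R$ from $1$, there is $\chi\in\mathcal A$ with $\|\chi\|_\nu\le M$ and*
$$\operatorname{dist}(\chi,[4\delta,1])\le\delta,\qquad|\chi-1|_z\le\delta\ \text{ for }|z|\le R_0,\qquad|\chi|_z\le5\delta\ \text{ for }z\in E.$$

*Proof.* For an oriented edge $(y,z)$ of $T$, let $\Delta_{yz}$ be the closed Jordan disc bounded by $P_y\cap P_z$ and containing $P_z$.

a) The Cauchy transform gives a solution $u$ on the whole sphere, with $\|u\|_\nu\le C$. By Mergelyan's theorem and Lemma 3.2, $u$ can be approximated by elements of $\mathcal A$ on the union of the discs $\Delta_{1z}$, $z\neq y$. Subtract such an approximation from $u$. The functions $u$ form a precompact family in the uniform norm, so finitely many elements of $\mathcal A$ suffice.

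b) We average as in Bishop's peak point argument [Bi]. Take $\delta'$ much smaller than $\delta$, and let $1=y_0,\dots,y_R$ be the path to a vertex of $E$. By Lemma 3.2, there are $b_j\in\mathcal A$ with $|b_j-1|\le\delta'$ on $\Delta_{y_jy_{j-1}}$ and $|b_j|\le\delta'$ on $\Delta_{y_jy_{j+1}}$. Modulo $S$ there are finitely many such pairs of discs, so $\sup|b_j|$ has a bound independent of $j$ and $R$.

At any point, all the $b_j$ but at most one are $\delta'$-close to $0$ or to $1$. For large $R$, their average over $R_0<j<R$ is therefore everywhere $2\delta'$-close to $[0,1]$. It is $\delta'$-close to $1$ on the pieces with $|z|\le R_0$, and to $0$ on $P_{y_R}$. Let $\Pi$ be the product of these averages over $E$, and put $\chi=4\delta+(1-4\delta)\Pi$. The bound $M$ exists because there are finitely many sets $E$. $\square$

***Transplantation to the quotient***

From now on $\mathcal G$, $t$, $O$ and $h$ are as in §2. All smallness conditions on $t$ will be independent of $N$, of $O$ and of the vertex considered.

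**3.4. Construction.** Fix a cone $U=U(x,R,E)$ and an integer $m$ with $R<m<n_0$. Identify the pieces within distance $n_0$ of $x$ with the corresponding pieces of $\Omega$, so that $P_x=P$. Let $\varphi$ satisfy $\|\varphi\|_\nu\le M$, and suppose that the form $\alpha=\bar\partial\varphi$ on $\Omega$ is supported on $P$.

For each boundary curve of each piece fix a smooth function on the piece, with values in $[0,1]$, equal to $1$ near the curve and supported in a collar of it. We take the collars in a piece disjoint and the choice $S$-invariant. Let $\theta_z$ be this function for the curve between $z$ and its parent. For $|y|=m$ choose a value $c_y\in\varphi(P_y)$. Define on $P_z$
$$\varphi_z=\begin{cases}\varphi,&z\in U,\ |z|<m,\\ c_z+\theta_z(\varphi-c_z),&z\in U,\ |z|=m,\\ c_y,&z\in U,\ |z|>m,\ y\text{ the ancestor of }z\text{ with }|y|=m,\\ \theta_z\varphi,&z\in E,\\ 0&\text{otherwise.}\end{cases}$$

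Let $B$ consist of $E$, of the vertices at distance $m$, and of the likely vertices at distance greater than $R$. A *seam* is either a tree edge leading from $U$ to a vertex outside $U\cup E$, or an edge cut by $B$ with an endpoint in $U$. The functions $\varphi_z$ fit together across all other edges. Indeed, the endpoints of an uncut edge outside the tree have the same ancestors in $B$.

Call $z\in U$ a *seam vertex* if it is an endpoint of a seam. By 2.2 and Lemma 2.4, the number $s_n$ of seam vertices at distance $n$ satisfies
$$s_n=0\quad(n<n_0),\qquad s_n\le Cd^m\,n\,e^{3tn}.\tag{2}$$
Using the collar functions, cut each $\varphi_z$ down to zero near the seams. This gives a function $\varphi^\flat$ on $X$. The error $|\bar\partial\varphi^\flat-\alpha|_z$ is at most

- $C|\varphi|_z$, if $z\in E$;
- $CM\lambda^m$, if $z\in U$ and $|z|=m$;
- $CM$, if $z$ is a seam vertex.

It vanishes for all other $z$.

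For $0<b\le1$ put
$$\|\alpha\|_{p,b}^p=\sum_ze^{-bh(z)}|\alpha|_z^p,\qquad[v]_{p,b}^p=\sum_ze^{-bh(z)}(\operatorname{osc}_zv)^p .$$

**3.5. Lemma.** *Fix $b$. If $t$ is small enough, then for every $(0,1)$-form $\alpha$ on $X$ with $\|\alpha\|_{p,b}<\infty$ there is $v$ with $\bar\partial v=\alpha$ and $[v]_{p,b}\le C\|\alpha\|_{p,b}$.*

*Proof.* For each $x$ choose a neighbor $y$ which is not heavy. Let $E_x$ consist of the other neighbors, and let $U_x=U(x,1,E_x)$. Apply Lemma 3.3(a) and Construction 3.4 to the restriction of $\alpha/|\alpha|_x$ to $P_x$, omitting the vertices with $|\alpha|_x=0$. Denote the result by $\varphi_x^\flat$, and put
$$v_0=\sum_x|\alpha|_x\,\varphi_x^\flat .$$
This sum is locally finite by Lemma 2.3(b), since $h$ is bounded below.

We use the following consequence of Hölder's inequality. Suppose that a matrix $A(x,z)$ has entries in $[0,H]$, with at most $N_1$ nonzero entries for each $x$ and at most $N_2$ for each $z$. Suppose also that $h(z)-h(x)\ge l$ whenever $A(x,z)\ne0$. Then the map $(\mu_x)\mapsto(\sum_x\mu_xA(x,z))$ has norm at most $HN_1^{1/p}N_2^{1-1/p}e^{-bl/p}$ on $\ell^p(e^{-bh})$.

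Apply this to the three kinds of errors in 3.4, treating each distance separately. By Lemma 2.3 and (2),
$$\|\bar\partial v_0-\alpha\|_{p,b}\le\Big(C\varepsilon+CM\lambda_1^m+CMd^m\sum_{n\ge n_0}ne^{(4t-b/(4p))n}\Big)\|\alpha\|_{p,b}.$$
Choose $\varepsilon$, which determines $M$, then $m$, and finally $t$, so that the factor is at most $1/2$. Here $M$ and $m$ depend only on $S$.

The oscillation of $\varphi_x^\flat$ is at most $CM\lambda^n$ at the vertices of $U_x$ at distance $n\le m$. It is at most $2M$ on $E_x$ and at the seam vertices, and it is zero elsewhere. The same estimate therefore gives $[v_0]_{p,b}\le C\|\alpha\|_{p,b}$.

Now repeat the procedure with $\alpha-\bar\partial v_0$, and so on. After subtracting constants, the resulting series converges locally uniformly to the required solution. $\square$

These solutions need not be bounded. We use them to remove the error at distance $m$ in Construction 3.4, and we discard the part of the cone where they may be large. For $a>0$ and $o\in O$ put
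$$W(z)=e^{-a(h(z)-h(o))},\qquad\|\alpha\|_W=\sum_zW(z)|\alpha|_z .$$
If $aR\le1$, Lemma 2.3 gives
$$W(z)\le e^3\,W(x)\qquad\text{for }z\in U(x,R,E)\cup E.\tag{3}$$

**3.6. Lemma.** *Fix $R$, $M$, $0<\varepsilon<1$ and $0<a\le1/R$. If $t$ is small enough, then for all $x$, $E$, $\varphi$ as in 3.4 there is a function $\varphi^\sharp$ on $X$ with the following properties.*

*a) Its values lie in the convex hull of $0$ and the closed $\varepsilon$-neighborhood of $\varphi(\Omega)$, and $|\varphi^\sharp-\varphi|_z\le\varepsilon$ for $|z|<R$.*

*b) It vanishes on $P_z$ for $z\notin U\cup E$.*

*c) $|\varphi^\sharp|_z+|\bar\partial\varphi^\sharp|_z\le C(|\varphi|_z+\varepsilon)$ for $z\in E$.*

*d) $\sum_{z\notin E}W(z)\,|\bar\partial\varphi^\sharp-\alpha|_z\le\varepsilon W(x)$.*

*Proof.* Put $b=a/100$, assume $t\le b$, and perform Construction 3.4 with a large $m$. Let $\beta$ equal $\bar\partial\varphi_z$ on the pieces with $z\in U$, $|z|=m$, and zero elsewhere. Solve $\bar\partial v=\beta$ by Lemma 3.5, with $v=0$ at some point of $P_x$. By Lemma 2.3(a, b),
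$$\sum_ze^{-2b|z|}(\operatorname{osc}_zv)^p\le\kappa^{2p},\qquad\text{where }\ \kappa^2=CMe^{3R}\lambda_1^m .$$
Call $z$ *rough* if $\operatorname{osc}_zv>\kappa e^{-b|z|/p}$. There are at most $\kappa^pe^{3bn}$ rough vertices within distance $n$ of $x$.

Since $\kappa\to0$ as $m\to\infty$, we may assume that no vertex with $|z|\le R+1$ is rough, and that $\kappa\sum_{j\ge0}e^{-bj/p}\le\varepsilon$. Let $U'$ consist of the vertices of $U$ without rough ancestors. Summing oscillations along the tree gives $|v|_z\le\varepsilon$ for $z\in U'\cup E$.

Now take $\varphi_z-v$ on $P_z$ for $z\in U'$, take $\theta_z(\varphi-v)$ for $z\in E$, and take zero elsewhere. Define seams as before, with $U'$ in place of $U$ and with the rough vertices added to $B$. Cutting down to zero near these seams, we obtain $\varphi^\sharp$. Properties (a)–(c) follow from the construction.

Outside $E$, the error is supported at the seam vertices, where it is at most $C(M+1)$. By Lemma 2.4, the rough vertices add at most $C\kappa^pe^{4bn}$ seam vertices at distance $n$ to those counted in (2). By Lemma 2.3(b), the sum in (d) is therefore at most
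$$C(M+1)\,W(x)\Big(\kappa^p\sum_{n\ge0}e^{(4b-a/4)n}+d^m\sum_{n\ge n_0}ne^{(3t-a/4)n}\Big).$$
It remains to choose first $m$ large and then $t$ small. $\square$

***An extremal problem***

Let $\mathcal K$ be the union of the pieces within distance one of $O$.

**3.7. Proposition.** *There are constants $a_0,C_*>0$, depending only on $S$, with the following property. Let $0<a\le a_0$, and let $t$ be small enough in terms of $a$. Then for every bounded function $f_0$ on $X$ with $\|\bar\partial f_0\|_W<\infty$ there is $f\in H^\infty(X)$ such that*
$$\sup_{\mathcal K}|f-f_0|\le C_*\|\bar\partial f_0\|_W .$$

*Proof.* We first construct variations which preserve a bound on $|f|$.

**Claim.** *For every vertex $x$ and every $(0,1)$-form $\alpha$ supported on $P_x$ with $|\alpha|\le1$, there are bounded functions $\Theta,\psi$ on $X$ such that*
$$|\Theta|\le2\operatorname{Re}\Theta,\qquad|\psi|\le\tfrac12\operatorname{Re}\Theta,\tag{4}$$
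$$\|\bar\partial\Theta\|_W+\|\bar\partial\psi-\alpha\|_W\le\tfrac12W(x),\qquad\sup_{\mathcal K}(|\Theta|+|\psi|)\le C_1W(x),\tag{5}$$
*where $C_1$ depends only on $S$.*

*Proof of the Claim.* Take $R$ from Lemma 3.3(b), with $R_0=1$ and with $\delta$ to be chosen. Put $a_0=1/R$. Let $E$ be the set of heavy vertices at distance $R$ from $x$, and let $\chi$ be the corresponding function. Let $u$ be the Cauchy transform of $\alpha$. Apply Lemma 3.6 to $\chi$ and to $u$, with $\varepsilon=\delta$.

By 3.6(a), we have $|\chi^\sharp|\le2$, $|\chi^\sharp|\le2\operatorname{Re}\chi^\sharp$ and $|u^\sharp|\le C'$, where $C'$ depends only on $S$. Hence
$$\Theta=4C'\chi^\sharp,\qquad\psi=u^\sharp\chi^\sharp$$
satisfy (4). Furthermore,
$$\bar\partial\psi-\alpha=(\chi^\sharp-1)\alpha+\chi^\sharp(\bar\partial u^\sharp-\alpha)+u^\sharp\bar\partial\chi^\sharp .$$
On the at most three pieces indexed by $E$ we have $|\chi^\sharp|+|\bar\partial\chi^\sharp|\le C\delta$ and $|\bar\partial u^\sharp|\le C$. By (3) and Lemma 3.6, the left side of the first inequality in (5) is thus at most $C\delta W(x)$. Choose $\delta$ with $C\delta\le1/2$.

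If $\chi^\sharp$ does not vanish identically on $\mathcal K$, then $U\cup E$ contains a vertex with $W\ge e^{-2}$. In this case $W(x)\ge e^{-5}$ by (3). This gives the second inequality in (5) and proves the Claim.

We may assume that $|f_0|\le1$. Among the functions with $|f|\le1$, minimize
$$\Phi(f)=\|\bar\partial f\|_W+\frac1{4C_1}\sup_{\mathcal K}|f-f_0| .$$
Along a minimizing sequence, $f$ and $\bar\partial f$ are locally uniformly bounded. By the Cauchy–Pompeiu formula the sequence is equicontinuous. Since $\Phi$ is lower semicontinuous under locally uniform convergence, a minimizer $f$ exists.

Suppose that $\mu=|\bar\partial f|_x>0$ for some $x$. Apply the Claim to the restriction $\alpha$ of $\bar\partial f/\mu$ to $P_x$, and put
$$f_s=(1-s\Theta)f-s\psi .$$
For small $s>0$, (4) gives $|1-s\Theta|\le1-\frac s2\operatorname{Re}\Theta$, and hence $|f_s|\le1$. Next,
$$\bar\partial f_s=\big[(1-s\Theta)\bar\partial f-s\alpha\big]-s\big(f\bar\partial\Theta+\bar\partial\psi-\alpha\big).$$
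Outside $P_x$, the modulus of the bracket is at most $|\bar\partial f|$. On $P_x$ the bracket equals $(1-s/\mu-s\Theta)\bar\partial f$, so its modulus is at most $\mu-s$ for small $s$. By (5),
$$\Phi(f_s)\le\Phi(f)-sW(x)+\tfrac s2W(x)+\tfrac s4W(x)<\Phi(f),$$
which is a contradiction.

Thus $f$ is holomorphic. The inequality $\Phi(f)\le\Phi(f_0)$ is the required estimate, with $C_*=4C_1$. $\square$

**3.8.** *Proof of Theorem 1.8.* Let $\xi\in P_o$ and $\xi'\in P_{o'}$ be distinct points, and take $O=\{o,o'\}$. We apply Lemma 3.6 at $x=o$, where $W(o)=1$. The parameters chosen below do not depend on $N$ or on the points.

*Distant pieces.* Take $R=R_1$ from Lemma 3.3(b), with $R_0=1$ and a small $\delta_1$. Suppose that $\operatorname{dist}(o,o')>R_1$. Let $E$ consist of the heavy vertices at distance $R_1$ and of the ancestor of $o'$ at this distance. Put $f_0=\chi^\sharp$, with $\varepsilon=\delta_1$. Then
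$$|f_0(\xi)-1|\le2\delta_1,\qquad f_0(\xi')=0,\qquad\|\bar\partial f_0\|_W\le C\delta_1 .$$
Choose $\delta_1$ so that $2\delta_1+2C_*C\delta_1<1$. The function $f$ of Proposition 3.7 then separates $\xi$ from $\xi'$.

*Close pieces.* Suppose that $\operatorname{dist}(o,o')\le R_1$. Then $\mathcal K$ lies in the union $\mathcal L$ of the pieces within distance $R_1+1$ of $o$, which we regard as a subset of $\Omega$. Fix a Möbius coordinate $\zeta$ with pole in $\Lambda$. By Cauchy's estimates, there is $\varepsilon_2>0$ such that every holomorphic function $\varepsilon_2$-close to $\zeta$ on $\mathcal K$ is an injective immersion on $P_o\cup P_{o'}$. One $\varepsilon_2$ serves for all the finitely many positions of $o'$.

By Lemma 3.2, some $\varphi\in\mathcal A$ is $\varepsilon_2/3$-close to $\zeta$ on $\mathcal L$. Take $R=R_2$ and $\chi$ from Lemma 3.3(b), with $R_0=R_1+1$, a small $\delta_2$, and $E$ the set of heavy vertices at distance $R_2$. Put $f_0=(\varphi\chi)^\sharp$, with $\varepsilon=\delta_2$. Then
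$$\sup_{\mathcal K}|f_0-\varphi|+C_*\|\bar\partial f_0\|_W\le C(1+\sup|\varphi|)\,\delta_2 .$$
Choose $\delta_2$ so that the right side is at most $\varepsilon_2/3$. Proposition 3.7 gives a bounded holomorphic function which is $\varepsilon_2$-close to $\zeta$ on $\mathcal K$. It separates $\xi$ from $\xi'$ and is a local coordinate at $\xi$.

Finally, put $a=\min(a_0,1/R_1,1/R_2)$. Take $t$ small enough for Proposition 3.7 and for the two applications of Lemma 3.6 above. Then $\eta=t/100$ depends only on $S$. $\square$

## §4. Graphs with few cycles and prescribed Galois group

Here we prove Theorem 1.9. We describe every cycle of a suitable graph by a short code.

**4.1. Construction.** Let $\sigma_1,\dots,\sigma_k$ generate $G$, and fix an integer $m$. Since $S$ is residually finite, it has a subgroup $S'$ of finite index such that the girth $\ell_0$ of $\mathcal B=S'\backslash T$ is as large as we wish. We always assume that $\ell_0>4m$.

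Choose a spanning tree of $\mathcal B$ consisting of geodesics from a base vertex. Choose $k$ edges outside this tree, and call them *marked*. Let $\mathcal B_0$ be the union of the marked edges and of the $2k$ tree paths to their endpoints. Call the edges outside $\mathcal B_0$ *free*.

We assign a label $g_s\in G$ to each oriented edge $s$, with $g_{\bar s}=g_s^{-1}$ for the reversed edge. The marked edges receive the labels $\sigma_1,\dots,\sigma_k$, and the other edges of $\mathcal B_0$ receive the label $1$. The labels of the free edges will be chosen later. Multiplying labels along paths defines an epimorphism $\rho\colon S'=\pi_1(\mathcal B)\to G$. If the $\sigma_i$ are the images of generators of $\widetilde G$, then lifting the labels lifts $\rho$ to an epimorphism onto $\widetilde G$.

The graph $\mathcal G=(\operatorname{Ker}\rho)\backslash T$ has vertices $(g,b)$, with $g\in G$ and $b$ a vertex of $\mathcal B$. An edge $s$ from $b$ to $b'$ lifts to edges from $(g,b)$ to $(gg_s,b')$. These lifts are called marked or free if $s$ is.

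A *window* is a reduced path of length $m$ in $\mathcal B$. A *left* window at $b$ ends at $b$, and a *right* window at $b$ starts there. The *outer edge* of a window at $b$ is its edge farthest from $b$; it determines the window.

At any vertex, at most $6km$ left windows and at most $6km$ right windows have a nonfree outer edge. Indeed, the far end of such a window lies on one of $2k$ geodesics, and each geodesic has at most $2m+1$ vertices within distance $m$ of $b$.

**4.2. Definition.** We say that the labelling has *lists of size $D$* if one can assign to each triple $(b,\beta,b')$, where $\beta\in G$ and $b,b'$ are vertices of $\mathcal B$, a list of at most $D$ left windows at $b$ and a list of at most $D$ right windows at $b'$, so that the following holds.

$(*)$ *Let an oriented cycle of $\mathcal G$ be divided into subpaths, alternately called clusters and gaps, with at least one cluster. Suppose that every gap has length at least $2m$ and contains no marked edge. Then some cluster, lying over a path from $b$ to $b'$ with label $\beta$, is preceded or followed by a window from the corresponding list of $(b,\beta,b')$.*

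**4.3. Lemma.** *Let $\varepsilon>0$, and let $\ell_0$ be large in terms of $d,k,m,\varepsilon$. If the labelling has lists of size $D$, then at most $e^{\varepsilon\ell}(2D+1)^{2\ell/m}$ cycles of length $\ell$ pass through a given vertex of $\mathcal G$.*

*Proof.* Orient the cycle. It is determined by its projection to $\mathcal B$, which is a cyclically reduced closed path of length $\ell\ge\ell_0$. No edge occurs twice among $\ell_0$ consecutive edges of this path. So marked edges occur at most $2k\ell/\ell_0$ times.

Record the first edge and all the marked edges, together with their positions. For large $\ell_0$ there are at most $e^{\varepsilon\ell}$ possible records. These $j\le3k\ell/\ell_0$ edges are the initial clusters, and we declare them all active. Now repeat the following steps.

1. Fill in every gap shorter than $2m$. Such a gap is determined by its endpoints, since $\ell_0>4m$. Declare each merged cluster active. Stop if the whole path is known.
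2. Take the first active cluster. If a window adjacent to it is on its list, record this list entry and add the window to the cluster. Otherwise record "pass" and declare the cluster inactive.

By $(*)$, an active cluster exists as long as the path is not completely known. At most $\ell/m$ windows are added, and there are at most $2j\le\ell/m$ passes. Each record takes at most $2D+1$ values, and the records allow one to reconstruct the path. $\square$

***Acylindrically hyperbolic groups***

**4.4. Proposition.** *In case (a) of Theorem 1.4, the free labels can be chosen so that there are lists of size at most $(6k+40)m$.*

*Proof.* Let $G$ act acylindrically and nonelementarily on a hyperbolic Cayley graph [Os], with base point $z_0$. Orient each free edge $e$ of $\mathcal B$. To its lift starting at $(g,b)$ we attach the geodesic segment $g[z_0,g_ez_0]$. Below, "projection" means the set of nearest points.

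We use a standard property of hyperbolic spaces. Up to a bounded error, the diameter of the projection of one segment to another is the length along which the two segments travel within a fixed distance of each other.

**Claim.** *For arbitrarily large $L$, the labels can be chosen so that all the segments have length in $[L,2L]$, and the segments of distinct free edges of $\mathcal G$ have mutual projections of diameter at most $L/(100m)$.*

*Proof of the Claim.* This is the usual construction of small cancellation words. Put $J=1000m$. By [Hu, Lemma 5.6], there are pairwise noncommensurable loxodromic elements $c_{e,j}$, $1\le j\le J$, whose maximal elementary subgroups are $\langle c_{e,j}\rangle$. Orbits $g\langle c_{e,j}\rangle z_0$ of distinct cosets travel within a given distance of each other only along a bounded length ([BeFu, Prop. 6]; [DGO, §6]).

Let $g_e$ be a product of powers of $c_{e,1},\dots,c_{e,J}$, each of which moves $z_0$ by $\Delta+O(1)$, where $\Delta$ is large. The segment $[z_0,g_ez_0]$ has length $J\Delta+O(1)$. It follows successively the orbits of the cosets $w_j\langle c_{e,j}\rangle$, where $w_j$ is the product of the first $j-1$ factors. All error terms are independent of $\Delta$. Put $L=2J\Delta/3$.

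Suppose that the projection of $g'[z_0,g_{e'}z_0]$ to $g[z_0,g_ez_0]$ has diameter greater than $L/(100m)>6\Delta$. For large $\Delta$, the two segments then follow at least two common cosets. Hence $e=e'$, and $g^{-1}g'$ lies in $w_j\langle c_{e,j}\rangle w_j^{-1}$ for two values of $j$. By noncommensurability, $g=g'$. This proves the Claim.

Given $(b,\beta,b')$, put $I_\beta=[z_0,\beta z_0]$. Lift the left windows so that they end at $(1,b)$, and the right ones so that they start at $(\beta,b')$. List a window if its outer edge is not free, or if the projection of $I_\beta$ to the segment of its outer edge has diameter at least $L/10$.

Let $L$ be large. Each left window of the second kind determines a subsegment of $I_\beta$ of length at least $L/11$, lying within distance $2mL+O(1)$ of $z_0$. By the Claim, two such subsegments overlap by at most $L/50$. So there are at most $40m$ such windows, and the same holds on the right.

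Suppose that $(*)$ fails for some divided cycle. For each cluster, discard everything lying strictly between the outer edges of its two adjacent windows. The remaining free edges give a periodic sequence of segments $I_i$. Consecutive segments either share an endpoint, or are joined by at most $2m$ segments of other free edges and one translate of the relevant $I_\beta$.

Since the cycle is simple, the Claim applies to all these edges. Hence $I_{i-1}$ projects into the initial part of $I_i$ of length $(2m+1)L/(100m)+L/10<L/5$. Likewise, $I_{i+1}$ projects into the final part of $I_i$ of length $L/5$.

The midpoints $y_i$ of the $I_i$ therefore satisfy $\operatorname{dist}(y_i,y_{i+1})\ge L/4$, while the Gromov products $(y_{i-1}\cdot y_{i+1})_{y_i}$ are bounded in terms of the hyperbolicity constant. For large $L$, the local-to-global principle gives $\operatorname{dist}(y_0,y_i)\to\infty$. This contradicts periodicity. $\square$

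***Discrete subgroups of $PGL_n$***

**4.5. Proposition.** *In case (b) of Theorem 1.4, the free labels can be chosen so that there are lists of size at most $6km+(8m+1)(4n^2+1)$.*

*Proof.* We combine ping-pong with proximal elements in general position [Ti, AMS] with a random choice of the labels. Elements of $G$ are represented by matrices, and $\|\cdot\|$ is the Hilbert–Schmidt norm.

By [Pr], $G$ contains an element $c$ whose eigenvalues have distinct moduli. After rescaling, $c^{\pm L}$ tends as $L\to\infty$ to a rank one operator $v^\pm f^\pm$. Here $v^\pm$ are vectors, $f^\pm$ are covectors, and $f^\pm v^\mp=0$. The conjugates of $v^\mp f^\pm$ span the traceless matrices. By Zariski density, we can choose inductively a set $F\subset G$ of any given cardinality $Q$ such that, for each choice of signs:

- any $n$ of the vectors $xv^\pm$, $x\in F$, are independent, and so are any $n$ of the covectors $f^\pm x^{-1}$;
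- any $n^2-1$ of the functionals $\gamma\mapsto f^\pm x^{-1}\gamma xv^\mp$ form a basis of the functionals vanishing on the scalars;
- the four numbers $f^{\pm}y^{-1}xv^{\pm}$, with independent signs, are nonzero for distinct $x,y\in F$.

Orient each free edge $e$, and choose all $x_e,y_e\in F$ independently and uniformly. Put
$$g_e=x_ec^Ly_e^{-1},\qquad v_e=x_ev^+,\quad f_e=f^+y_e^{-1},\qquad v_{\bar e}=y_ev^-,\quad f_{\bar e}=f^-x_e^{-1}.$$
After rescaling, $g_s\to v_sf_s$ for every oriented free edge $s$.

Let $s,s'$ be oriented free edges and $\gamma\in G$. Call the triple $(s,\gamma,s')$ *degenerate* if $s'=\bar s$ and $\gamma=1$. Call it *transversal* if
$$|f_s\gamma v_{s'}|>\delta\|\gamma\| .$$
We can choose $\delta>0$, independently of $L$, so that the following two statements hold.

(i) If all the $x_e,y_e$ are distinct, then $(s,1,s')$ is transversal whenever $s'\ne\bar s$.

(ii) A fixed nondegenerate triple fails to be transversal with probability at most $2n^2/Q$.

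Statement (i) follows from the third property of $F$. For (ii), normalize $\|\gamma\|=1$. If $s'\ne\bar s$, then $f_s$ and $v_{s'}$ are independent. By the first property and compactness, $\|\gamma v_{s'}\|$ has a positive lower bound for all but $n-1$ choices of $v_{s'}$. For each of the remaining choices, at most $n-1$ choices of $f_s$ violate transversality. If $s'=\bar s$, then $\gamma\ne1$. Since $G$ is discrete, $\gamma$ stays at a definite distance from the scalars. By the second property, at most $n^2-2$ elements of $F$ violate transversality.

Now choose $r>0$ small and then $L$ large. For every transversal triple, the projective map $g_s\gamma$ sends the ball of radius $r$ about $[v_{s'}]$ into the ball of radius $r/2$ about $[v_s]$. This gives a third statement.

(iii) If all the triples $(s_i,\gamma_i,s_{i+1})$, $i\in\mathbb Z/j$, are transversal, then $g_{s_1}\gamma_1\cdots g_{s_j}\gamma_j\ne1$ in $G$.

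Let $u$ be a left window at $b$ and $u'$ a right window at $b'$, with free outer edges $s$ and $s'$. If $s$ occurs in $u'$ with either orientation, replace $s'$ by that occurrence. Otherwise, if $s'$ occurs in $u$ with either orientation, replace $s$ by that occurrence. We call the resulting $s,s'$ the *test edges* of the pair $(u,u')$. As unoriented edges, they are among the original outer edges.

Let $A$ be the label of the part of $u$ after $s$, and $A'$ the label of the part of $u'$ before $s'$. No test edge occurs in these parts. Call $(u,u')$ *bad for $\beta\in G$* if the triple $(s,A\beta A',s')$ is neither degenerate nor transversal. Put $D_0=4n^2+1$.

**Claim.** *If $Q$ is large, then with positive probability all the $x_e,y_e$ are distinct, and no triple $(b,\beta,b')$ has $(8m+1)D_0$ bad pairs with pairwise distinct left windows and pairwise distinct right windows.*

*Proof of the Claim.* Consider such a family of pairs. Each pair contains at most $2m$ edges, and each edge is outer for at most two pairs of the family. By Turán's theorem, we can select $D_0$ pairs so that no outer edge of one of them occurs in another. The number of possible selections depends only on $\mathcal B$, $m$ and $n$.

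Fix one selection, and condition on the variables of all edges other than its test edges. This fixes the matrices $A_i,A_i'$. The variables of the test edges of different pairs remain independent.

For a given $\beta$, the set of outcomes in which none of the $D_0$ triples is transversal is determined by the signs of at most $D_0Q^2$ polynomials
$$|fA_i\beta A_i'v|^2-\delta^2\|A_i\beta A_i'\|^2 ,$$
where $f,v$ run over the possible values of the covector and the vector in the $i$-th test. These are quadratic polynomials in the at most $2n^2$ real coordinates of $\beta$. By Warren's theorem [Wa, PoRo], $q$ real quadratic polynomials in $l$ variables have $O_l(q^l)$ sign patterns. So only $O_n(Q^{4n^2})$ sets of outcomes occur as $\beta$ varies.

By (ii), a set which comes from some $\beta\in G$ with all $D_0$ triples nondegenerate has probability at most $(2n^2/Q)^{D_0}$. Thus the probability that all the selected pairs are bad for some common $\beta$ is $O_n(1/Q)$, uniformly in $L$ and $\delta$. We sum over the selections. Since the $x_e,y_e$ are distinct with probability tending to one, the Claim follows.

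Fix labels as in the Claim. For each $(b,\beta,b')$ take a maximal family of bad pairs with distinct left and distinct right windows. List all its windows, and also all windows with a nonfree outer edge. The lists have the required size. By maximality, a pair of unlisted windows is not bad.

Suppose that $(*)$ fails for some divided cycle. The test triple of a cluster cannot be degenerate, for then the cycle would traverse an edge of $\mathcal G$ twice. So all these triples are transversal.

For each cluster, combine everything strictly between its test edges into a single factor $\gamma$. Any other two consecutive free edges $s,s'$ are separated only by unmarked edges of $\mathcal B_0$. These edges have label $1$ and form a tree, so $s'\ne\bar s$, and $(s,1,s')$ is transversal by (i). By (iii), the label of the cycle is not $1$, which is a contradiction. $\square$

**4.6.** *Proof of Theorem 1.9.* By Propositions 4.4 and 4.5, there are lists of size $D\le C_2m$, where $C_2$ does not depend on $m$ or on $\mathcal B$. Choose $m$ so that $(2C_2m+1)^{2/m}\le e^{\eta/4}$, and apply Lemma 4.3 with $\varepsilon=\eta/4$. For every vertex $x$ of $\mathcal G$ we get
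$$\sum_{c\,\ni\, x}e^{-\eta|c|}\le\sum_{\ell\ge\ell_0}e^{-\eta\ell/2},$$
which is at most $\eta$ when $\ell_0$ is large. $\square$

**4.7. Question.** Is every finitely generated nonamenable group the Galois group of a non-Liouville covering of a compact Riemann surface?

Our argument does not settle this for all linear groups. Statement (ii) above uses both discreteness and Zariski density in the full group $PGL_n$.
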